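# Conjugacy in Baumslag's group: worst-case hardness, generic linear time, and division in power circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Myasnikov, and Weiß solved the conjugacy problem of the Baumslag group $\mathbf G_{1,2}$ in strongly generic time $\mathcal O(n^4)$. They also gave a lower bound, which depends on the unproved hardness of division in power circuits. Mattes and Weiß later placed the problem strongly generically in $\mathsf{TC}^1$. We show that conjugacy in $\mathbf G_{1,2}$ is strongly generically decidable in linear time and in $\mathsf{AC}^0$, while in the worst case it is $\mathsf{coNP}$-hard, already for ordinary words. We also prove that division in power circuits, that is, the test for exact divisibility, is $\mathsf{PSPACE}$-hard. For division with remainder we obtain an unconditional non-elementary lower bound.

## Introduction

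Dehn's conjugacy problem asks whether two given words represent conjugate elements of a fixed group. Among one-relator groups, a standard test case is Baumslag's group [5]
$$\mathbf G_{1,2}=\langle a,t,b\mid tat^{-1}=a^2,\ bab^{-1}=t\rangle ,$$
an HNN extension of the Baumslag–Solitar group $\mathbf{BS}_{1,2}$. Its Dehn function is non-elementary. Nevertheless, Myasnikov, Ushakov, and Won [20] solved its word problem in polynomial time by storing exponents in *power circuits* [21]; see also [8].

Conjugacy in $\mathbf G_{1,2}$ is decidable by work of Beese [6]. Diekert, Myasnikov, and Weiß [9] gave an algorithm that takes $\mathcal O(n^4)$ steps outside an exponentially small set of inputs. The best parallel bound, strongly generic $\mathsf{TC}^1$, is due to Mattes and Weiß [18]. Comparing exponent sums gives generic linear time [14], but there the exceptional set is not exponentially small.

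For the worst case, [9] reduces division in power circuits to conjugacy, at exponential cost, and suggests that division is non-elementary. The conjecture that conjugacy in $\mathbf G_{1,2}$ has no polynomial time algorithm is recorded in [11]. As far as we know, neither problem had been shown hard for any class beyond $\mathsf P$. The known bounds were $\mathsf{NC}^1$-hardness of the word problem and $\mathsf P$-completeness of comparison in power circuits; see [17].

We prove the following.

- Conjugacy in $\mathbf G_{1,2}$ is $\mathsf{coNP}$-hard (Theorem 10). Thus the worst-case conjecture just mentioned follows from $\mathsf P\ne\mathsf{NP}$.
- Conjugacy in $\mathbf G_{1,2}$ is strongly generically decidable in time $\mathcal O(n)$ and in logspace-uniform $\mathsf{AC}^0$ (Theorem 11).
- Division in power circuits is $\mathsf{PSPACE}$-hard (Theorem 1). So is conjugacy in $\mathbf{BS}_{1,2}$ and in $\mathbf G_{1,2}$ when exponents are given by power circuits.
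- Comparing a remainder with a given number has no elementary algorithm in power circuits (Theorem 6).

We do not prove that exact divisibility or conjugacy is non-elementary.

The key to the hardness results is that one divisibility test in a power circuit can decide a statement about the greatest common divisor of arbitrarily many numbers (Proposition 4). Encoding truth assignments by divisors, and using positivity on the unit circle, are ideas of Plaisted [22] for sparse polynomials. Over finite fields, Cao et al. [7] recently turned a common-root problem into a divisibility problem by means of the Frobenius map. Our treatment of quantifiers was suggested by Ladner's tree models for modal logic [15]. Theorem 6 builds on Mazzanti's hypercube method [19].

The generic algorithm looks for a certificate of non-conjugacy that involves only factors of logarithmic length. The certificate resembles the small cancellation conditions satisfied by random words [3]. Its analysis re-randomizes short segments of a random walk, a device also used by Gouëzel [12].

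### Notation and preliminaries

**Words.** Let $\Sigma=\{a,\bar a,b,\bar b\}$, where a bar denotes the inverse. A word is *reduced* if no letter is followed by its inverse, and *cyclically reduced* if its square is reduced.

**Functions.** Logarithms have base 2. We put $\tau(0)=0$ and $\tau(i+1)=2^{\tau(i)}$. A function is *elementary* if it is bounded by $\exp_c$, the $c$-fold iterate of $x\mapsto 2^x$, for some $c$.

**Complexity.** Hardness refers to polynomial time many-one reductions. Linear time refers to a RAM with registers of $\mathcal O(\log n)$ bits. The class $\mathsf{AC}^0$ is given by Boolean circuits of polynomial size, constant depth, and unbounded fan-in. Its logspace-uniform version is a proper subclass of uniform $\mathsf{TC}^1$.

**Generic case complexity.** A problem is *strongly generically* solvable within some resources if an algorithm using these resources never errs and answers "unknown" only on a fraction $2^{-\Omega(n)}$ of the inputs of length $n$.

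**Number theory.** We write $v_\ell$ for the $\ell$-adic valuation and use four classical facts.

- **(N1)** For $y,z\ge1$ we have $\gcd(2^y-1,2^z-1)=2^{\gcd(y,z)}-1$. For odd $y,z\geq 1$ and $B\ge2$ we have $\gcd(B^y+1,B^z+1)=B^{\gcd(y,z)}+1$. In both cases the first number divides the second if and only if $y\mid z$.
- **(N2)** (Bang [4]) For every positive integer $d\notin\{1,6\}$ there is an odd prime modulo which 2 has order $d$.
- **(N3)** If a prime $\ell$ divides $2^d-1$, then $v_\ell(2^{dk}-1)=v_\ell(2^d-1)+v_\ell(k)$ for $d,k\ge1$.
- **(N4)** (Kummer) $v_2\binom{2M}{M}$ is the number of ones in the binary expansion of $M$.

**Group theory.** Let $H=\mathbf{BS}_{1,2}=\mathbb Z[1/2]\rtimes\mathbb Z$, with product $(r,m)(s,q)=(r+2^ms,m+q)$ and generators $a=(1,0)$, $t=(0,1)$. Put $A=\langle a\rangle$, $T=\langle t\rangle$, and $G=\mathbf G_{1,2}$. Conjugacy is written $\sim_H$ or $\sim_G$.

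The letters $b,\bar b$ are *stable*. A *pinch* is a factor $bh\bar b$ with $h\in A$, or $\bar bhb$ with $h\in T$. Replacing it by its value in $H$ *cancels* the two stable letters. A word over $H\cup\{b,\bar b\}$ without pinches is *Britton-reduced*. We use two facts from [16, Section IV.2].

- (Britton) All Britton-reduced words for $g\in G$ have the same sequence of stable letters. We call it the *sign sequence* $\sigma(g)$ and put $\|g\|=|\sigma(g)|$.
- (Collins) If two words are conjugate in $G$ and have no pinch when read cyclically, then their sign sequences agree up to rotation.

## 1 Power circuits

A *power circuit* is a finite acyclic graph in which each node $P$ has a signed set $\Lambda_P$ of successors. A *marking* is a signed set of nodes. The value $\varepsilon(M)$ of a marking is the signed sum of the values of its nodes, and $\varepsilon(P)=2^{\varepsilon(\Lambda_P)}$. We require $\varepsilon(\Lambda_P)\ge0$ for all $P$. The *depth* is the largest number of nodes on a path.

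It is convenient to allow signed *lists*, with repetitions, in place of signed sets. If all lists have length at most $\nu$, make $\nu$ copies of each node and direct the $i$-th entry of each list to the $i$-th copy. This removes repetitions in polynomial time and preserves values and depth.

We use three operations.

- A signed sum is obtained by concatenating lists, changing signs where needed.
- The number $2^x$, for $x\ge0$, needs one new node.
- A product needs one new node for each pair of entries $P,Q$ of the two lists. Its successor list is the concatenation of $\Lambda_P$ and $\Lambda_Q$.

A *round* applies polynomially many such operations to numbers that are already available. A bounded number of rounds takes polynomial time and increases the depth by a bounded amount. A number given in binary has a circuit of depth 2, since $2^i$ is a node whose list contains a leaf $i$ times.

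The *division problem* asks whether $m\mid s$, for positive integers $m,s$ given by markings.

**Theorem 1.**

1. *There is a constant $d$ such that the division problem is $\mathsf{coNP}$-hard for power circuits of depth at most $d$.*
2. *For arbitrary power circuits it is $\mathsf{PSPACE}$-hard.*

### 1.1 From greatest common divisors to division

We first replace many numbers by two. The base $B$ below is chosen to exclude accidental common prime factors.

**Lemma 2.** *Let $z_1,\dots,z_k$ be odd positive integers with greatest common divisor $g$. Put*
$$K=kz_1,\qquad B=2^{2^K},\qquad P=B^{z_1}+1,\qquad Q=\sum_{i=1}^k(B^{z_i}+1).$$
*Then $\gcd(P,Q)=B^g+1$.*

*Proof.* Put $e_i=z_i/g$ and $Y=-B^g$, and consider the integer polynomials
$$f(X)=\frac{1-X^{e_1}}{1-X},\qquad h(X)=\sum_{i=1}^k\frac{1-X^{e_i}}{1-X}.$$
The $e_i$ are odd, so $P=(B^g+1)f(Y)$ and $Q=(B^g+1)h(Y)$. We must show that $f(Y)$ and $h(Y)$ are coprime. This is clear for $e_1=1$, so let $e_1>1$.

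The roots of $f$ are the $e_1$-th roots of unity $\zeta\ne1$. Since $\gcd(e_1,\dots,e_k)=1$, for each such $\zeta$ some $\zeta^{e_i}$ differs from 1. Hence
$$(1-\zeta)h(\zeta)=\sum_i(1-\zeta^{e_i})$$
has positive real part. Its absolute value is at most $2k$. As $\prod_\zeta(1-\zeta)=e_1$, the resultant $\Delta=\prod_\zeta h(\zeta)$ is an integer with
$$0<|\Delta|\le(2k)^{e_1}\le2^K .$$

Suppose that a prime $\ell$ divides $f(Y)$ and $h(Y)$. The resultant lies in the ideal $(f,h)$ of $\mathbb Z[X]$, so $\ell\mid\Delta$ and $\ell\le2^K$. On the other hand, $\ell\mid P$. Thus $\ell$ is odd and $(2^{z_1})^{2^K}\equiv-1\pmod\ell$. So $2^{z_1}$ has order $2^{K+1}$ modulo $\ell$, which forces $\ell>2^{K+1}$. This is a contradiction. ∎

Next we remove the greatest common divisor altogether.

**Lemma 3.** *Let $P,Q,R$ be positive integers with $D=\gcd(P,Q)\notin\{1,6\}$. Then*
$$D\mid R\iff(2^P-1)(2^Q-1)\ \big|\ (2^R-1)(2^{PQ}-1).$$

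*Proof.* The product $(2^P-1)(2^Q-1)$ equals $2^D-1$ times the least common multiple of its two factors. This least common multiple divides $2^{PQ}-1$, which proves "$\Rightarrow$".

Now let $D\nmid R$. By (N2), choose a prime $\ell$ modulo which 2 has order $D$. Then $\ell\nmid2^R-1$. Also $\ell\nmid D$, because $D\mid\ell-1$. Put $w=v_\ell(2^D-1)\ge1$. By (N3), the left product has valuation $2w+v_\ell(PQ)$ and the right product has valuation $w+v_\ell(PQ)$. So divisibility fails. ∎

**Proposition 4.** *From markings for odd positive integers $z_1,\dots,z_k,c$, a bounded number of rounds produces markings for positive integers $m,s$ such that*
$$\gcd(z_1,\dots,z_k)\mid c\iff m\mid s .$$

*Proof.* Take $g,B,P,Q$ from Lemma 2 and put $R=B^c+1$. By (N1), $g\mid c$ if and only if $\gcd(P,Q)=B^g+1$ divides $R$. The number $B^g+1$ is odd and larger than 1. Hence we can take for $m$ and $s$ the two products in Lemma 3. ∎

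### 1.2 Bounded depth: Proof of Theorem 1(1)

Let $\Phi$ be a 3-CNF formula in $x_1,\dots,x_n$. By the prime number theorem, we can find distinct odd primes $p_0,\dots,p_n$ in an interval $(\nu,2\nu]$ with $\nu$ polynomial in $n$. Put $N=p_0\cdots p_n$ and, for $1\le i\le n$,
$$U_i=2^{N/p_i}-1,\qquad V_i=\sum_{j=0}^{p_i-1}2^{jN/p_i}.$$
Then $U_iV_i=2^N-1$ and $V_i\equiv p_i\pmod{U_i}$.

The prime $p_i$ does not divide $2^N-1$. Otherwise the order of 2 modulo $p_i$ would be a common divisor of $N$ and $p_i-1$ larger than 1. Then $2p_j\mid p_i-1$ for some $j$, which is impossible in our interval. Therefore $U_i$ and $V_i$ are coprime.

Each prime $\ell\mid2^N-1$ thus defines an assignment: $x_i$ is true if $\ell\mid U_i$, and false if $\ell\mid V_i$. Every assignment occurs. Indeed, by (N2) we may choose $\ell$ such that 2 has order $p_0\prod_{x_i\text{ false}}p_i$ modulo $\ell$.

For a clause $C$, let $z_C$ be the product of the $U_i$ with $x_i\in C$ and the $V_i$ with $\neg x_i\in C$. A prime $\ell\mid 2^N-1$ divides $z_C$ exactly when its assignment satisfies $C$. Hence $\Phi$ is unsatisfiable if and only if $2^N-1$ and all the $z_C$ together have greatest common divisor 1.

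These numbers are odd. They arise in a bounded number of rounds from the numbers $jN/p_i$, $0\le j\le p_i$, which we compute in binary. Proposition 4 with $c=1$ completes the reduction. ∎

### 1.3 Arbitrary depth: Proof of Theorem 1(2)

For odd positive $y,z$, define the odd numbers
$$\langle y,z\rangle=(2^y+1)(4^z+1),\qquad\pi(y,z)=4^{\langle y,z\rangle}+1 .$$

**Lemma 5.** *For odd positive arguments the following hold.*

1. $\gcd(\pi(y,z),\pi(y',z'))=\pi(\gcd(y,y'),\gcd(z,z'))$.
2. *$\pi(y,z)\mid\pi(y',z')$ if and only if $y\mid y'$ and $z\mid z'$.*
3. *If $\pi(y,z)$ divides $\pi(y',z')\,\pi(y'',z'')$, then it divides one of the two factors.*

*Proof.* For all odd $y,z$, the numbers $2^y+1$ and $4^z+1$ are coprime: modulo a common prime factor, which is odd, $2^{2yz}$ would be both $1$ and $-1$. So greatest common divisors and divisibility of numbers $\langle y,z\rangle$ can be treated separately in the two factors. Applying (N1) to these factors, and then to $\pi$, gives (1) and (2).

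For (3), suppose that $4^g+1\mid(4^{g'}+1)(4^{g''}+1)$ with $g,g',g''$ odd. Choose a prime $\ell$ modulo which 2 has order $4g$. It divides $4^g+1$, and hence one of the two factors, say $4^{g'}+1$. Then $2^{4g'}\equiv1\pmod\ell$, so $g\mid g'$. Now apply (N1). ∎

We encode each Boolean function $f$ of $j$ variables by an odd number $[f]$. For $j=0$, put $[\text{false}]=1$ and $[\text{true}]=3$. For $j>0$, put
$$[f]=\pi([f_0],[f_1]),$$
where $f_0,f_1$ are obtained by fixing the first variable. Lemma 5(1) and induction give
$$[f\wedge f']=\gcd([f],[f']).\tag{1}$$
Let $u_j$ be the code of the constant function "true" of $j$ variables. By (1), $[f]\mid u_j$ for every $f$ of $j$ variables.

Consider a quantified formula $\Psi=\mathsf Q_nx_n\cdots\mathsf Q_1x_1\,(C_1\wedge\dots\wedge C_k)$ with clauses $C_i$. Put $c_0=1$ and
$$c_j=\begin{cases}\pi(c_{j-1},c_{j-1})&\text{if }\mathsf Q_j=\exists,\\ \pi(c_{j-1},u_{j-1})\,\pi(u_{j-1},c_{j-1})&\text{if }\mathsf Q_j=\forall.\end{cases}$$
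We claim that for every $f(x_j,\dots,x_1)$,
$$[f]\mid c_j\iff\mathsf Q_jx_j\cdots\mathsf Q_1x_1\,f\text{ is false}.\tag{2}$$
This is clear for $j=0$. If $\mathsf Q_j=\exists$, Lemma 5(2) says that $[f]\mid c_j$ exactly when both $[f_0]$ and $[f_1]$ divide $c_{j-1}$. If $\mathsf Q_j=\forall$, parts (2) and (3) of the lemma say that $[f]\mid c_j$ exactly when at least one of them does, since both divide $u_{j-1}$. The claim follows by induction.

View each clause as a function of all $n$ variables. By (1) and (2),
$$\Psi\text{ is false}\iff\gcd([C_1],\dots,[C_k])\mid c_n .$$

It remains to bound the circuit. Fixing $x_n,\dots,x_{j+1}$ in a clause yields one of at most two functions: "true", or the disjunction of the remaining literals. So only $\mathcal O(kn)$ codes and numbers $c_j$ are needed. Each value of $\pi$ has a list of length 2, and each $c_j$ has a list of length at most 4. Since $\langle y,z\rangle=2^{y+2z}+2^y+2^{2z}+1$, each new number adds a bounded number of nodes with lists of bounded length.

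Thus the circuit can be built in polynomial time. Falsity of $\Psi$ is a $\mathsf{PSPACE}$-complete problem, and Proposition 4 finishes the proof. ∎

### 1.4 Division with remainder

This subsection is not needed for the results on groups.

**Theorem 6.** *No algorithm decides in elementary time whether $(s\bmod m)<r$, for positive integers $s,m,r$ given by a power circuit.*

We need the bounded form of the Matiyasevich–Robinson–Davis–Putnam theorem; see Adleman and Manders [1]. It also follows from the provability of that theorem in $I\Delta_0+\exp$ [10], together with Parikh's bound on provably existing witnesses; see [13].

**Proposition 7 ([1, 10]).** *Let $S\subseteq\mathbb N^2$ be decidable in elementary time. There are an integer polynomial $F$ and constants $k,c$ such that $(e,\theta)\in S$ if and only if $F(e,\theta,z)=0$ for some $z\in\mathbb N^k$. In that case there is a solution with all $z_i\le\exp_c(e+\theta)$.*

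*Proof of Theorem 6.* Let $S$ consist of the pairs $(e,\theta)$ such that Turing machine $e$ accepts the empty input within $\theta$ steps. By the time hierarchy theorem, it cannot be decided in elementary time whether $(e,\tau(n))\in S$, given $e$ in binary and $n$ in unary. We reduce this question to ours in polynomial time.

Put $\theta=\tau(n)$. Take $F$ from Proposition 7 and square it, so that $F\ge0$. For a suitable constant $c'$, the number $Z=\tau(n+\lceil\log(e+1)\rceil+c')$ exceeds $\exp_c(e+\theta)$, and $F(e,\theta,z)\le2^Z$ on the cube $\{0,\dots,Z-1\}^k$. Both $\theta$ and $Z$ are represented by chains of nodes.

Put $Y_i=2^{2Z^i}$, so that $Y_{i+1}=Y_i^Z$, and put $W=Y_{k+1}$. Following [19], sum over the cube:
$$M=\sum_z(2^Z-1)\bigl(2^Z+1-F(e,\theta,z)\bigr)\,Y_1^{z_1}\cdots Y_k^{z_k}.$$
The coefficients are the digits of $M$ in base $Y_1$, so $0<M<W$. A zero of $F$ gives the digit $2^{2Z}-1$, which has $2Z$ binary ones. Every other digit has the form
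$$(2^Z-1)i=(i-1)2^Z+(2^Z-i),\qquad 1\le i\le2^Z,$$
and has exactly $Z$ ones. With $h=Z^{k+1}+1$, (N4) gives
$$(e,\theta)\in S\iff2^h\ \Big|\ \binom{2M}{M}.\tag{3}$$

We do not need a circuit for $M$ itself, only for a multiple. Let $d=\deg F$ and $D=\prod_{i=1}^k(Y_i-1)^{d+1}$. Applying $(Y\,\mathrm d/\mathrm dY)^j$ to the geometric sum shows that, for $j\le d$, the expression $(Y-1)^{d+1}\sum_{i<Z}i^jY^i$ is a fixed integer polynomial in $Z$, $Y$, and $Y^Z$. Hence $D$ and $DM$ are fixed integer polynomials in $e,\theta,Z,2^Z,Y_1,\dots,Y_{k+1}$. Define
$$X=2^{4W},\quad x=8W^2D,\quad s=X2^{x(M+1)},\quad r=X2^x-(X+1)^2,\quad m=2^hr.$$
Since $x(M+1)=8W^2(DM+D)$, these numbers take a bounded number of rounds.

With $\xi=(X+1)^2/X$ we have
$$\frac sr=\frac{2^{x(M+1)}}{2^x-\xi}=\sum_{j=0}^{M-1}\xi^j2^{x(M-j)}+\xi^M+\frac{\xi^{M+1}}{2^x-\xi}.$$
The first sum is an integer multiple of $X$, because $X^M\mid2^x$. The last term is positive and at most $2^{5W^2}/2^{8W^2-1}\le1/4$, because $\xi\le2X$. In
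$$\xi^M=\sum_{j=-M}^M\binom{2M}{M+j}X^j,$$
the terms with $j<0$ add up to at most $4^M/X\le1/4$. Consequently $\lfloor s/r\rfloor\equiv\binom{2M}M\pmod X$.

As $2^h\mid X$, condition (3) holds exactly when $2^h\mid\lfloor s/r\rfloor$, that is, when $(s\bmod m)<r$. ∎

## 2 Conjugacy in the Baumslag–Solitar group $\mathbf{BS}_{1,2}$

The link between division and conjugacy comes from [9]. We include its short proof.

**Proposition 8 ([9]).** *For $m,s\ge1$ and $y=a^{2^s-1}t^m$ we have*
$$m\mid s\iff t^m\sim_Hy\iff t^m\sim_Gy .$$

*Proof.* The conjugates of $t^m$ in $H$ are the elements $(z(1-2^m),m)$ with $z\in\mathbb Z[1/2]$. So $t^m\sim_Hy$ if and only if $2^m-1\mid2^s-1$, and (N1) gives the first equivalence.

Suppose that $t^m\not\sim_Hy$. Conjugation in $H$ preserves the second coordinate, so no $H$-conjugate of $y$ lies in $A\cup T$. If a Britton-reduced word $z$ contains a stable letter, then $zy\bar z$ is therefore Britton-reduced and lies outside $H$. Hence $t^m\not\sim_Gy$. ∎

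Together with Theorem 1(2), this gives the following.

**Corollary 9.** *If exponents are given by power circuits, then conjugacy is $\mathsf{PSPACE}$-hard in $\mathbf{BS}_{1,2}$ and in $\mathbf G_{1,2}$.*

## 3 Conjugacy in the Baumslag group $\mathbf G_{1,2}$

Unfolding a power circuit into a word is exponentially expensive in general. The depth bound in Theorem 1(1) avoids this cost.

**Theorem 10.** *The conjugacy problem of $\mathbf G_{1,2}$ is $\mathsf{coNP}$-hard for cyclically reduced words over $\{a,\bar a,b,\bar b\}$.*

*Proof.* For a list $M$ with entries $(\eta,P)$, where $\eta=\pm1$ is the sign, define recursively
$$w(M)=\prod_{(\eta,P)\in M}b\,w(\Lambda_P)\,\bar b\;a^\eta\;b\,\overline{w(\Lambda_P)}\,\bar b .$$
We have $ba^e\bar b=t^e$ and $t^eat^{-e}=a^{2^e}$ for $e\ge0$. By induction, $w(M)=a^{\varepsilon(M)}$ in $G$. If the depth is at most $d$ and all lists have length at most $\nu$, the same induction gives $|w(M)|\le(7\nu)^d$.

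Take an instance $m,s$ from Theorem 1(1). Let $M$ and $M'$ be markings for $m$ and $2^s-1$. The depth is bounded, so we can write down
$$x=b\,w(M)\,\bar b,\qquad y=w(M')\,b\,w(M)\,\bar b$$
in polynomial time. By Proposition 8, $x\sim_Gy$ if and only if $m\mid s$. Cyclic reduction in the free group preserves both conjugacy classes. ∎

## 4 Generic case analysis

Let $x,y$ be independent random words of prescribed lengths with $|x|+|y|=n$. They may be uniform among all words, among reduced words, or among cyclically reduced words. Our bounds do not depend on how $n$ is split.

**Theorem 11.** *In each of these three models, conjugacy in $\mathbf G_{1,2}$ is strongly generically decidable in time $\mathcal O(n)$ and in logspace-uniform $\mathsf{AC}^0$.*

Our test answers "not conjugate" or "unknown". Running the algorithm of [9] in the second case gives a total algorithm that retains the guarantees of that paper.

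At least two thirds of the reduced words of any length are cyclically reduced. So it suffices to treat the first two models, and *random word* refers to either of them. A factor of a random word at fixed positions is again a random word. Conditioning on all letters to its left, or on all letters to its right, increases probabilities by a factor of at most $4/3$.

### 4.1 Sign sequences of random words

For the empty sequence, the next lemma is the back-to-base estimate of [9]. We need it uniformly for all sequences.

**Lemma 12.** *There are $C\geq1$ and $0<\rho<1$ such that, for every $\omega\in\{b,\bar b\}^*$ and a random word $w$ of length $m$,*
$$\Pr[\sigma(w)=\omega]\le C\rho^m .$$

*Proof.* Let $\alpha=aba\bar ba$. It represents $ata=(3,1)\in H\setminus(A\cup T)$. A *switch* is a word $\alpha\beta_1\alpha\cdots\beta_{24}\alpha$ with $\beta_i\in\{b,\bar b\}$. It is reduced and has length 149.

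Cut $w$ into slots of length 150 and a remainder. Call a slot *active* if it ends with a switch. Whatever precedes it, a slot is active with probability at least $4^{-150}$. By Chernoff's bound, the number $k$ of active slots is $\Omega(m)$, except with probability $2^{-\Omega(m)}$.

Call the $24k$ letters $\beta_i$ in active slots *free*. Condition on the set of active slots and on all letters that are not free. The $2^{24k}$ choices for the free letters are then equally likely. It suffices to show that at most a fraction $2^{-k}$ of them give $\sigma(w)=\omega$.

Write $w=g_0s_1g_1\cdots s_kg_k$, where $s_i$ runs from the first to the last free letter of the $i$-th switch. Inside $s_i$, read $\alpha$ as an element of $H$. Then $s_i$ is Britton-reduced for every choice. Replace each $g_i$ by a Britton-reduced word, and call its stable letters *fixed*.

Now reduce from left to right, keeping the uncancelled stable letters on a stack. An incoming stable letter either cancels the top letter or is pushed. Each factor $s_i$ or $g_i$ is Britton-reduced, so once one of its letters is pushed, all its later letters are pushed too. Record:

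- the number $p_i$ of letters of $s_i$ that cancel on arrival;
- the number $q_i$ of free letters cancelled by incoming letters of $g_i$, for $i\ge1$;
- for each cancellation of two free letters, one bit giving the incoming letter.

We have $0\le p_i\le24$ and $\sum q_i\le24k$, and we can pad the bit string to length $12k$. So the number of records is at most
$$25^k\binom{25k}{k}2^{12k}\le(625\,\mathrm e\cdot2^{12})^k\le2^{23k}.$$

The record and $\sigma(w)$ determine the free letters. To see this, replay the reduction, leaving free letters on the stack unknown. We maintain that all cancelled letters are known. A letter arriving at an empty stack is pushed. Otherwise there are three cases.

- *A free letter of $s_i$ arrives.* The number $p_i$ tells us whether it cancels. If it does, its value follows from the top letter when that letter is fixed. When the top letter is free, the next bit gives both values.
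- *A letter of $g_i$ meets a free letter.* They cancel exactly when $g_i$ has so far cancelled fewer than $q_i$ free letters. A cancellation reveals the free letter.
- *Two fixed letters meet.* All stable letters between them have been cancelled and are known. This determines the element of $H$ between them, and hence the outcome.

At the end the stack spells $\sigma(w)$, which reveals the remaining free letters. Thus at most $2^{23k}$ choices give $\sigma(w)=\omega$. ∎

**Corollary 13.** *For a random word $w$ of length $m$ and a sequence $\omega$ of length $j\ge1$,*
$$\Pr[\,\|w\|<j\,]\le C2^j\rho^m,\qquad\Pr[\omega\text{ is a factor of }\sigma(w)]\le Cm^2\rho^j .$$

*Proof.* For the first bound, sum over all sequences shorter than $j$. For the second, take $j$ consecutive surviving stable letters that spell $\omega$. The factor of $w$ from the first to the last of them has length at least $j$ and sign sequence $\omega$. Sum over the at most $m^2$ positions of this factor. ∎

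### 4.2 A certificate for non-conjugacy

Let $n$ be large and put $\lambda=\lfloor(\log n)/8\rfloor$. Fix integer constants $J$ and $K\ge2J$ such that $j=J\lambda$ and $L=K\lambda$ satisfy
$$\rho^j\le n^{-2},\qquad2^{20j}\rho^L\le n^{-1}.$$
Put $\delta=J/K$. Cut $x$ and $y$ into *blocks* of length $L$, allowing one shorter block at the end of each word. Let $N=\Theta(n/\log n)$ be the total number of blocks.

Write a block of full length as $w=w_1\cdots w_K$ with $|w_i|=\lambda$. Put $c_0=c_K=0$ and
$$c_i=\tfrac12\bigl(\|w_i\|+\|w_{i+1}\|-\|w_iw_{i+1}\|\bigr)\qquad(0<i<K).$$
This is the number of pairs that cancel between Britton-reduced forms of $w_i$ and $w_{i+1}$. Call the block *tame* if $c_{i-1}+c_i<\|w_i\|$ for all $1\le i\le K$. In that case the cancellations at different junctions are separated by surviving stable letters and do not interact. So $\sigma(w)$ is obtained by deleting the first $c_{i-1}$ and the last $c_i$ letters of each $\sigma(w_i)$ and concatenating.

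A block $w$ is *good* if:

- it is tame;
- $\|w\|\ge20j$;
- no factor of length $j$ of $\sigma(w)$ occurs in $\sigma(w')$ or $\overline{\sigma(w')}$ for a tame block $w'$ at another position.

All other blocks are *bad*.

**Lemma 14.** *For sufficiently large $n$, if at most $\delta N$ blocks are bad, then $x\not\sim_Gy$.*

*Proof.* Suppose that $x\sim_Gy$. Replace every block by a Britton-reduced word. A *band* is a pair of intervals of stable letters, in two different blocks, that spell equal or mutually inverse sequences. We first show that all but at most $2L$ stable letters can be partitioned into at most $3N$ bands.

Arrange the $p$ blocks of $x$ on a circle and cancel pinches until none is left. The surviving stable letters of each block always form an interval. While at least two blocks have survivors, each cancellation joins the last survivor of a block $u$ to the first survivor of the next block $v$ that has survivors.

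The pair $(u,v)$ remains adjacent until one of its blocks is exhausted, so all its cancellations form one band. There are at most $p$ adjacent pairs initially, and each exhausted block creates at most one more. This gives at most $2p$ bands. Once only one block has survivors, at most $L$ further letters cancel; set them aside. Treat $y$ in the same way.

By Collins' lemma, the two circles of survivors agree up to rotation. Identify them and cut wherever the interval of a block begins. This yields at most $N$ further bands and completes the partition.

A band between two good blocks has fewer than $2j$ letters. The bad blocks contain at most $\delta NL=jN$ stable letters, so the bands meeting them contain at most $2jN$ letters. The total number of stable letters is therefore at most $8jN+2L$. But the good blocks alone contain at least $20j(1-\delta)N\ge10jN$. Hence $N\le K/J$, which fails for large $n$. ∎

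**Lemma 15.** *With probability $1-2^{-\Omega(n)}$, at most $\delta N/2$ blocks are bad.*

*Proof.* Order the blocks from left to right, first in $x$ and then in $y$. Fix a block $w$ of full length and condition on all earlier blocks. We bound three events using Corollary 13.

*The block is not tame.* Choose $\kappa>0$ with $4^\kappa\rho<1$, and put $\mu=\lceil\kappa\lambda\rceil$. If $w$ is not tame, then $\|w_i\|<2\mu$ or $c_i\ge\mu$ for some $i$. The first event has probability $\mathcal O(4^\mu\rho^\lambda)$. In the second, $\sigma(w_{i+1})$ begins with a sequence of length $\mu$ determined by $w_i$. This has probability $\mathcal O(\lambda^2\rho^\mu)$. Both bounds are $n^{-\Omega(1)}$.

*The block has $\|w\|<20j$.* The probability is $\mathcal O(2^{20j}\rho^L)=\mathcal O(1/n)$.

*The block collides with an earlier block.* By this we mean that $\sigma(w)$ shares a factor of length $j$ with $\sigma(w')$ or $\overline{\sigma(w')}$ for an earlier block $w'$. The earlier blocks supply at most $2n$ such factors. So the probability is $\mathcal O(nL^2\rho^j)=\mathcal O(L^2/n)$.

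Thus the union of the three events has conditional probability at most $n^{-\eta}$, for some constant $\eta>0$. It depends only on $w$ and the earlier blocks. By a union bound over sets of blocks, the probability that it occurs for at least $\delta N/8$ blocks is at most
$$2^Nn^{-\eta\delta N/8}=2^{-\Omega(n)}.$$

Reading from right to left gives the same bound for collisions with later blocks. Outside these two exceptional events, at most $\delta N/4+2\le\delta N/2$ blocks are bad. ∎

### 4.3 Checking the certificate: Proof of Theorem 11

By Lemmas 14 and 15, we need a test that answers "not conjugate" when at most $\delta N/2$ blocks are bad, and "unknown" when more than $\delta N$ are bad. In between, either answer is allowed. For small $n$ it answers "unknown".

**Linear time.** There are $\mathcal O(\sqrt n)$ words of length at most $2\lambda$. Britton reduction takes polynomial time using power circuits [20, 8], so we can tabulate their sign sequences in time $o(n)$.

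With this table, time $\mathcal O(L)$ suffices to test whether a block is tame and, if so, to find its sign sequence. List all factors of length $j$ of these sequences and their inverses, each with its block number. There are at most $2n$ entries of $\mathcal O(\log n)$ bits, and a sliding window produces them in time $\mathcal O(n)$. Radix sort finds the factors shared by different blocks in time $\mathcal O(n)$. We then count the bad blocks.

**Constant depth.** Goodness of a block is a conjunction of conditions, each involving at most two blocks. Each condition depends on $\mathcal O(\log n)$ input bits and so has a CNF of polynomial size. Ajtai [2] constructed, for fixed $0<\gamma<\gamma'<1$, uniform $\mathsf{AC}^0$ circuits that separate bit strings with a fraction of ones at most $\gamma$ from those with a fraction at least $\gamma'$. Apply them to the indicators of the bad blocks, with $\gamma=\delta/2$ and $\gamma'=\delta$.

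For uniformity, we must compute sign sequences of words of length $\mathcal O(\log n)$ in space $\mathcal O(\log n)$. Keep one bit per position to mark cancelled letters. The factor of the original word between consecutive survivors represents some $h\in H$. With $u=bh\bar b$, we have
$$h\in T\iff[h,t]=1,\qquad h\in A\iff[ua\bar u,a]=1 .$$
The first equivalence follows from the product formula in $H$. For the second, if $h\in A$, then $u\in T$ and $ua\bar u$ lies in the abelian subgroup $\mathbb Z[1/2]$. If $h\notin A$, the commutator is Britton-reduced and contains stable letters.

So pinches can be detected using the word problem. That problem is in uniform $\mathsf{TC}^1$ by [18], and hence in linear space. This gives the required space bound. ∎

## Conclusion

Conjugacy in $\mathbf G_{1,2}$ can be decided in linear time, or in constant depth, on all but an exponentially small fraction of inputs. Unless $\mathsf P=\mathsf{NP}$, no polynomial time algorithm handles all inputs, although one exists for the word problem.

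For power circuits, exact divisibility is $\mathsf{PSPACE}$-hard and comparison of remainders is non-elementary. An elementary divisibility test, if there is one, therefore cannot compute remainders in a form that permits comparison. Whether such a test exists remains open, as does the average case complexity of conjugacy in $\mathbf G_{1,2}$.
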